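\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Rhat}{\widehat{\mathbb{R}}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\title[Geodesic surfaces and knot symmetries]{Geodesic surfaces in the complements of $7_4$ and balanced pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Le and Palmer that the complements of the knots $7_4$ and $9_{35}$ each contain exactly one totally geodesic surface. Passing to the normalizer of the knot group reduces uniqueness to a comparison of degrees of polynomials. The same argument proves uniqueness for the pretzel knot $P(n,n,n)$ for every odd prime $n$.
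\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Totally geodesic surfaces connect the geometry of a hyperbolic $3$-manifold with the arithmetic of its fundamental group. Here such a surface is complete, connected, properly immersed and of finite area, and surfaces with the same image are identified. By a theorem of Bader, Fisher, Miller, and Stover \cite{BFMS21}, proved independently for closed manifolds by Margulis and Mohammadi \cite{MM22}, a non-arithmetic hyperbolic $3$-manifold of finite volume has only finitely many of them. The theorem does not say how many.

For knot complements, Reid \cite{Reid91} used the trace field to exclude closed totally geodesic surfaces, and Calegari \cite{C06} used it to exclude all of them for certain fibered knots. In the other direction, Adams and Schoenfeld \cite[Example 3.1]{AS05} showed that the balanced pretzel knots $P(n,n,n)$, with $n\geq 3$ odd, have totally geodesic Seifert surfaces. The first exact nonzero counts are due to Le and Palmer, who treated a family of twist knots in \cite{LP22} and the knots $7_4$ and $9_{35}=P(3,3,3)$ in \cite{LP23}. Our purpose is to give simpler proofs of the two uniqueness theorems of the latter paper. The first is \cite[Theorem 1.1]{LP23}.

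\begin{thm}\label{t:74}
There is exactly one totally geodesic surface in the complement of $7_4$, and it is a torus with two punctures.
\end{thm}

The second, \cite[Theorem 1.2]{LP23}, concerns $P(n,n,n)$ with $n$ an odd prime. It says that any totally geodesic surface other than the Seifert surface crosses the latter along closed geodesics, and that no such surface exists when $n=3$. Le and Palmer also report checking uniqueness for $n=5,7,11$, and they ask about the general case. Our argument does not depend on the size of $n$, so it gives a stronger statement.

\begin{thm}\label{t:pretzel}
For every odd prime $n$, the totally geodesic Seifert surface of $P(n,n,n)$ is the only totally geodesic surface in its complement.
\end{thm}

Along the way we get a short proof of \cite[Corollary 1.3]{LP23}.

\begin{cor}\label{c:field}
For every odd $n\geq 3$, the trace field of $P(n,n,n)$ has degree $n$.
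\end{cor}

\subsection{Proof outline of Theorem \ref{t:74} and Theorem \ref{t:pretzel}}
The overall plan is due to Le and Palmer. A totally geodesic surface has a cusp, so it has a lift bounded by a straight line. One finds the possible directions of this line, and then shows that a line in a new position would meet a lift of the known surface in a forbidden way. Up to symmetry, the lifts we use for this are theirs.

The simplification comes from replacing the knot group by its normalizer, which contains $\Gamma_0(2)$ for $7_4$ and $\PGL_2(\bbZ)$ for the pretzel knots. In the resulting coordinates, each step asks whether a binary quadratic form can take a rational value at a given pair of algebraic numbers, and the answer can be read off from degrees.

For $7_4$, one product of three matrices gives the extra symmetry, the surface and its topology. We need no longitude, no words for generators of the surface group, and none of the systems of equations that \cite{LP23} solves for boundary slopes and for endpoints of geodesics. For the pretzel knots, an invariant half-plane replaces the winding number argument that locates the roots of the trace field polynomial. The analysis of tangencies and the separate calculation for each $n$ become one degree count.

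No result of \cite{LP22,LP23} is assumed. The inputs specific to our knots are their hyperbolicity, standard descriptions of their groups, and the theorem of Adams and Schoenfeld, which serves only to identify the unique surface in Theorem \ref{t:pretzel}. We do not revisit the non-existence results of \cite{LP23}.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains the constraints common to both proofs. Theorem \ref{t:74} is proved in Section \ref{s:74}, and Corollary \ref{c:field} and Theorem \ref{t:pretzel} in Section \ref{s:pretzel}. Section \ref{s:questions} records a question that remains open.

\section{Preliminaries}\label{s:prelim}

Let $M=\bbH^3/\Gamma$ be a hyperbolic knot complement with $\infty$ as a cusp point. Write $N$ for the normalizer of $\Gamma$ in $\PGL_2(\bbC)$, so that $N/\Gamma$ is finite, and put $T_a(t)=t+a$. In this section we assume that
\begin{equation}\label{e:standing}
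\Gamma\leq \PSL_2(\mathcal{O}_K),\qquad [K:\bbQ]\text{ is odd},\qquad K\cap\bbR=\bbQ
\end{equation}
for a number field $K\subset\bbC$. The stabilizer of $\infty$ in $\Gamma$ is a lattice of translations. Their vectors span a two-dimensional $\bbQ$-subspace $V$ of $K$, and $a\in V$ whenever $T_a\in N$.

A line, with $\infty$ adjoined, counts as a circle, and $\Rhat=\bbR\cup\{\infty\}$. Let $\cP$ be the set of circles that bound lifts of totally geodesic surfaces in $M$. The surfaces correspond to the $\Gamma$-orbits in $\cP$, and $N$ permutes $\cP$.

\subsection{Geometric and arithmetic constraints}
The following facts are standard. The existence of a cusp is due to Reid \cite[Proposition 2]{Reid91}, and part (3) is \cite[Lemma 3.1]{FLMS21}. We include the short proofs.

\begin{lem}\label{l:standard}
\leavevmode
\begin{enumerate}
\item Every totally geodesic surface in $M$ is orientable and has a cusp. Hence every $\Gamma$-orbit in $\cP$ contains a line.
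\item A cusp point of $\Gamma$ lying on $C\in\cP$ is fixed by a parabolic element of $\Stab_\Gamma(C)$. Hence every line in $\cP$ has a direction vector in $V$.
\item If two circles in $\cP$ cross, then the two crossing points are cusp points, or they are the fixed points of a hyperbolic element of $\Gamma$ preserving both circles.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $\Gamma$ that preserves a circle and exchanges its sides has purely imaginary trace, which is nonzero since $\Gamma$ is torsion-free. This trace would generate a quadratic subfield of $K$, contrary to \eqref{e:standing}. So the surface is orientable, and its group has traces in $\mathcal{O}_K\cap\bbR=\bbZ$. The preimage of this group in $\SL_2(K)$ therefore spans an order in a quaternion algebra $\mathcal{A}$ over $\bbQ$ \cite[Section 3.2]{MR03}. The $\mathcal{A}$-module $K^2$ has $\bbQ$-dimension not divisible by $4$, so $\mathcal{A}$ is not a division algebra. Thus $\mathcal{A}\cong M_2(\bbQ)$, and the surface group is conjugate into $\PSL_2(\bbZ)$. In particular it is not cocompact.

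(2) A small horoball at the cusp point meets the plane bounded by $C$ in a horodisk. If no parabolic element of $\Stab_\Gamma(C)$ fixed the point, this horodisk would embed in a surface of finite area.

(3) The geodesic common to the two planes covers a component of the fiber product of the two surfaces over $M$, and this component maps properly to $M$. If it is compact, its fundamental group gives the hyperbolic element. Otherwise both of its ends go out the cusp.
\end{proof}

\subsection{Rational charts}
Call $f\in\PGL_2(K)$ a \emph{rational chart} if $f^{-1}Nf$ contains a finite-index subgroup of $\PSL_2(\bbZ)$. Then $gf$ is also a rational chart for every $g\in N\cap\PGL_2(K)$. Since $N/\Gamma$ is finite, the circle $f(\Rhat)$ belongs to $\cP$, and its stabilizer in $\Gamma$ is commensurable with $f\PSL_2(\bbZ)f^{-1}$. Parts (2) and (3) of Lemma \ref{l:standard} now give the following.

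\begin{lem}\label{l:points}
Let $f$ be a rational chart. If a circle in $\cP$ crosses $f(\Rhat)$ at $f(s)$ and $f(s')$, then $s$ and $s'$ both lie in $\bbQ\cup\{\infty\}$ or are conjugate quadratic irrationals. \qed
\end{lem}

The next lemma restricts the direction of a line in $\cP$. It plays the role of the trace condition in \cite{LP22,LP23}.

\begin{lem}\label{l:direction}
Let $L\in\cP$ be a line with direction $\theta\in V$, and let $q\in L$ be finite. If $N$ contains a map $g(t)=a+b/(t-q)$ with $b\in K$, then $\theta\theta'\in\bbQ b$ for some nonzero $\theta'\in V$.
\end{lem}

\begin{proof}
The line $g(L)\in\cP$ has direction $b/\theta$, and it also has a direction $\theta'\in V$. Hence $\theta\theta'/b\in K\cap\bbR=\bbQ$.
\end{proof}

The last lemma restricts its position.

\begin{lem}\label{l:position}
Let $L\in\cP$ be a line with direction $\theta\in V$, and let $f(s)=(as+b)/(cs+d)$ be a rational chart, with $a,b,c,d\in K$. Suppose that $f(\infty)$ and $f(0)$ are finite, that the segment joining them meets $L$, and that $f(\infty)\notin L$. Then there is a form $Q\in\bbQ[X,Y]$, which is a product of two real linear forms and is not a multiple of $X^2$, such that
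\[
Q(c,d)\in\bbQ\cdot\frac{ad-bc}{\theta}.
\]
\end{lem}

\begin{proof}
As $K\cap\bbR=\bbQ$, it is enough to make $\theta Q(c,d)/(ad-bc)$ real. If $f(\Rhat)$ does not cross $L$, then it is tangent to $L$ at $f(0)$. In that case $f'(0)=(ad-bc)/d^2$ is a real multiple of $\theta$, and we take $Q=Y^2$.

Otherwise $f(\Rhat)$ crosses $L$ at distinct points $f(\alpha/\beta)$ and $f(\alpha'/\beta')$. By Lemma \ref{l:points}, the real numbers $\alpha,\beta,\alpha',\beta'$ can be chosen so that
\[
Q=(\alpha X+\beta Y)(\alpha'X+\beta'Y)
\]
has rational coefficients. Its factors are not proportional, so it is not a multiple of $X^2$. If one of the two points is $\infty$, then $Q(c,d)=0$. If not, their difference
\[
\frac{(ad-bc)(\alpha\beta'-\alpha'\beta)}{Q(c,d)}
\]
is a nonzero real multiple of $\theta$.
\end{proof}

\section{The knot \texorpdfstring{$7_4$}{7-4}}\label{s:74}

In this section $M=\bbH^3/\Gamma$ is the complement of $7_4$, the double twist knot with four half twists in each of its two twist regions.

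\subsection{Symmetries and the totally geodesic surface}
The group $\Gamma$ is generated by two meridians, which we normalize as
\[
x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
y=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad z\notin\bbR .
\]
A symmetry of the knot exchanges the loops $x^{-1}y$ and $(xy^{-1})^2(x^{-1}y)^2$ around the twist regions, and their traces agree at the complete structure \cite{MPL11}; see also \cite{Rouse}. These traces are $2-z$ and $2+z^2(z-2)^2$, so
\begin{equation}\label{e:cubic}
z(z-2)^2=-1 .
\end{equation}
This cubic has no rational root, so \eqref{e:standing} holds for $K=\bbQ(z)$. Put
\[
u=(z-1)(z-2),\qquad v=u+1 .
\]
From \eqref{e:cubic} we get $(z-1)v=2(z-2)$, and hence $zuv=-2$. Since $u/v$ is irrational, it has degree $3$. Therefore
\begin{equation}\label{e:independent}
u^2,\ uv,\ v^2\quad\text{are linearly independent over }\bbQ .
\end{equation}

\begin{lem}\label{l:symmetries}
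The group $N$ contains $T_u$, $T_v$, the map $t\mapsto -t$, and
\[
\sigma(t)=\frac{1}{zt}=-\frac{uv}{2t}.
\]
In $N/\Gamma$, the elements $T_u$ and $T_v$ have the same class. This class has order $4$, and its square is the class of $\sigma$.
\end{lem}

\begin{proof}
Conjugation by $t\mapsto-t$ inverts $x$ and $y$, and conjugation by $\sigma$ exchanges them. Consider
\[
g=y^{-1}xy^{-1}=\begin{pmatrix}1-z&1\\ z(z-2)&1-z\end{pmatrix}.
\]
By \eqref{e:cubic}, its lower left entry $c$ satisfies $c^2=-z$ and $(1-z)/c=u$. Thus
\[
g(t)=u+\frac{1}{z(t+u)},\qquad\text{that is,}\qquad g=T_u\sigma T_u .
\]
Since $T_u$ commutes with $x$ and $y=\sigma x\sigma$, we obtain $T_u^{\pm1}yT_u^{\mp1}=g^{\pm1}xg^{\mp1}\in\Gamma$. So $T_u$ and $T_v=xT_u$ lie in $N$. As $g\in\Gamma$, we have $\sigma=T_u^{-2}$ in $N/\Gamma$. This class has order exactly $2$, because $\sigma$ is an involution and $\Gamma$ is torsion-free.
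\end{proof}

In particular $V=\bbQ u+\bbQ v$. Since $\sigma(us)=-v/(2s)$, in the coordinate $t=us$ the generators of $\Delta=\langle T_u,\sigma T_v\sigma\rangle$ are
\[
s\mapsto s+1\qquad\text{and}\qquad s\mapsto\frac{s}{1-2s}.
\]
So $\Delta$ is the congruence group $\Gamma_0(2)$ in this coordinate. Recall that $\bbH^2/\Gamma_0(2)$ has Euler characteristic $-1/2$ and two cusps, represented by $\infty$ and $0$, whose stabilizers are generated by the two maps above. It follows that $s\mapsto us$ is a rational chart, and so is $s\mapsto vs$, by exchanging $u$ and $v$. Let $S$ be the totally geodesic surface determined by $u\Rhat$.

\begin{prop}\label{p:torus}
The surface $S$ is a twice-punctured torus.
\end{prop}

\begin{proof}
By Lemma \ref{l:symmetries}, both generators of $\Delta$ map to the same element of order $4$ in $N/\Gamma$. Hence $\Delta\cap\Gamma$ has index $4$ in $\Delta$ and has two cusps. It is torsion-free, so it uniformizes an orientable surface of Euler characteristic $-2$. This is a twice-punctured torus, and it covers $S$.

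The two cusps remain distinct in $S$. Indeed, suppose that $\gamma\in\Stab_\Gamma(u\Rhat)$ sends $0$ to $\infty$. Then $\gamma\sigma\in\Gamma T_u^2$ fixes $\infty$, so it is a translation. But it carries $v\Rhat$ to $u\Rhat$, and these lines are not parallel. Thus $S$ is an orientable surface with exactly two cusps. Its Euler characteristic is even, so the covering has degree one.
\end{proof}

\subsection{Boundary slope restrictions}

\begin{lem}\label{l:74slopes}
Every line $L\in\cP$ is parallel to $u\bbR$ or to $v\bbR$.
\end{lem}

\begin{proof}
Let $\theta\in V$ be a direction of $L$. If $L$ is not parallel to $u\bbR$, it crosses $u\Rhat$ at $\infty$ and at a finite point $q$, and $q\in\bbQ u$ by Lemma \ref{l:points}. Some element of $\Delta$ sends $q$ to $\infty$ or to $0$. In the second case, follow it by $\sigma$. We get an element of $N$ that sends $q$ to $\infty$ and maps $us$ to $uh(s)$ or to $vh(s)$, where $h\in\PGL_2(\bbQ)$. It has the form $t\mapsto a+b/(t-q)$ with $b\in\bbQ u^2\cup\bbQ uv$.

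By Lemma \ref{l:direction}, $\theta\theta'$ is a rational multiple of $u^2$ or of $uv$ for some nonzero $\theta'\in V$. By \eqref{e:independent}, this is an identity between quadratic forms in $u$ and $v$. Unique factorization gives $\theta\in\bbQ u\cup\bbQ v$.
\end{proof}

\subsection{Uniqueness of the totally geodesic surface}

\begin{proof}[Proof of Theorem \ref{t:74}]
We claim that if $L=u\bbR+rv$ belongs to $\cP$, where $r\in\bbR$, then $r\in\bbZ$. If not, we may use $T_v$ and $t\mapsto -t$ to arrange that $0<r\leq 1/2$. The rational chart
\[
f(s)=\sigma T_u^{-1}(vs)=\frac{uv}{-2vs+2u}
\]
has $f(\infty)=0$ and $f(0)=v/2$, and its determinant is $2uv^2$. Lemma \ref{l:position} with $\theta=u$ gives a rational quadratic form $Q$, not a multiple of $X^2$, with
\[
Q(-2v,2u)\in\bbQ v^2 .
\]
This contradicts \eqref{e:independent} and proves the claim. The same argument applies with $u$ and $v$ exchanged.

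Since $v-u=1$, Lemma \ref{l:74slopes} now shows that every line in $\cP$ is the image of $u\Rhat$ or $v\Rhat$ under a power of $x$. Moreover $v\Rhat=\sigma T_u^2(u\Rhat)$, and $\sigma T_u^2\in\Gamma$. By Lemma \ref{l:standard}(1), the set $\cP$ is a single $\Gamma$-orbit. So $S$ is the only totally geodesic surface, and Proposition \ref{p:torus} gives its topology.
\end{proof}

\section{Balanced pretzel knots}\label{s:pretzel}

Now let $n=2k+1\geq 3$, and let $M=\bbH^3/\Gamma$ be the complement of $P(n,n,n)$.

\subsection{The discrete faithful representation and the trace field}
The Wirtinger presentation of the standard diagram reduces to three meridians $x_1,x_2,x_3$, indexed modulo $3$, and the three relations
\begin{equation}\label{e:relations}
(x_{i-1}^{-1}x_i)^k\,x_{i-1}\,(x_{i-1}^{-1}x_i)^{-k}
=(x_i^{-1}x_{i+1})^{k+1}\,x_{i+1}\,(x_i^{-1}x_{i+1})^{-k-1};
\end{equation}
see \cite{Trotter} or \cite[Proposition 2.1]{Zentner}. As in \cite{LP23}, we normalize the generators using the symmetry of order three.

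\begin{prop}\label{p:holonomy}
After conjugation, $x_1=T_z$ and $\Gamma\leq\PSL_2(\bbZ[z])$ for some $z\notin\bbR$. Moreover, $N$ contains $\PGL_2(\bbZ)$ and $\varphi(t)=1/(t+z)$, and
\begin{equation}\label{e:orbit}
\varphi^n(\infty)=\frac{1-z}{2}.
\end{equation}
\end{prop}

\begin{proof}
By Mostow--Prasad rigidity, there is $R\in N$ of order three with $Rx_iR^{-1}=x_{i+1}$. It permutes the fixed points of the parabolic elements $x_1,x_2,x_3$ cyclically, and these points are distinct because $\Gamma$ is non-elementary. Place them at $\infty,0,-1$. Then $R(t)=-1/(t+1)$, and for some $z$ we have
\[
x_1=T_z,\qquad x_2(t)=\frac{t}{1-zt},\qquad x_3=T_1^{-1}x_2T_1 .
\]
Here $z\notin\bbR$, since $\Gamma$ has finite covolume. The involution $\sigma(t)=1/t$ exchanges $x_1$ with $x_2^{-1}$, and it inverts $x_3$ because it fixes $-1$. So $\sigma$ and $\varphi=\sigma x_1$ lie in $N$, and
\[
x_2^{-1}x_1=\varphi^2,\qquad x_3^{-1}x_1=T_1^{-1}\varphi^2T_1 .
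\]

Put $p=\varphi^n(\infty)$, and compare the fixed points of the two sides of \eqref{e:relations} for $i=1$. Since $\varphi(\infty)=0$, this gives $p-1=\varphi^{-n}(\infty)$. The map $t\mapsto -z-t$ conjugates $\varphi$ to $\varphi^{-1}$, so $\varphi^{-n}(\infty)=-z-p$. This proves \eqref{e:orbit} unless $p=\infty$. In that case $\varphi^{2n}\in\Gamma$ would fix both the cusp point $\infty$ and $0=\varphi(\infty)$, so it would be trivial. As $\Gamma$ is torsion-free, we would get $\varphi^2=1$ and $x_1=x_2$, which is false.

The element $\sigma Rx_1\in N$ is the half-turn $t\mapsto-1-z-t$, with fixed points $\infty$ and $p-1=\varphi^{-n}(\infty)$. Its conjugate by $\varphi^n$ is the half-turn with fixed points $p$ and $\infty$. Their product is $T_2$, so $T_2\in N$. Conjugation by $T_1^{-1}$ sends $x_1,x_2,x_3$ to $x_1,x_3,T_2^{-1}x_2T_2$, all of which lie in $\Gamma$. Hence
\[
\Gamma=T_2^{-1}\Gamma T_2\subseteq T_1^{-1}\Gamma T_1\subseteq\Gamma ,
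\]
and $T_1\in N$. Finally, $T_1$ and $\sigma$ generate $\PGL_2(\bbZ)$.
\end{proof}

Let $F_0=0$, $F_1=1$ and $F_{j+1}=wF_j+F_{j-1}$ be the Fibonacci polynomials in $w$. For $j\geq1$, the polynomial $F_j$ is monic of degree $j-1$, and
\begin{equation}\label{e:fibonacci}
\begin{pmatrix}0&1\\1&w\end{pmatrix}^{j}
=\begin{pmatrix}F_{j-1}&F_j\\F_j&F_{j+1}\end{pmatrix}.
\end{equation}
At $w=z$, this is the matrix of $\varphi^j$. The idea of proving irreducibility from the sum of the roots, used next, is due to Hoste and Shanahan \cite{HS01} and is also used in \cite{LP23}.

\begin{lem}\label{l:degree}
The number $z$ is an algebraic integer of degree $n$.
\end{lem}

\begin{proof}
Since $F_n$ is an even polynomial, we have
\[
\Lambda:=(w-1)F_n+2F_{n-1}=w^n-w^{n-1}+\cdots .
\]
By \eqref{e:fibonacci}, a number $\zeta$ is a root of $\Lambda$ exactly when the $n$th iterate of $t\mapsto1/(t+\zeta)$ sends $\infty$ to $(1-\zeta)/2$. In particular $z$ is a root. If $\operatorname{Re}\zeta\leq0$, then this map sends $\{\operatorname{Re}t\leq0\}\cup\{\infty\}$ into itself, and this set does not contain $(1-\zeta)/2$. So every root of $\Lambda$ has positive real part. The roots of any nonconstant monic factor of $\Lambda$ in $\bbZ[w]$ therefore sum to a positive integer. All the roots together sum to $1$, so $\Lambda$ is irreducible.
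\end{proof}

\begin{proof}[Proof of Corollary \ref{c:field}]
The trace field lies in $\bbQ(z)$ and contains $\tr(x_2^{-1}x_1)=z^2+2$. Since $z$ has odd degree, $\bbQ(z^2)=\bbQ(z)$.
\end{proof}

\subsection{Boundary slope restriction}
From now on $n$ is prime. Then $\bbQ$ is the only proper subfield of $K=\bbQ(z)$, so \eqref{e:standing} holds. By Proposition \ref{p:holonomy}, we have $V=\bbQ+\bbQ z$, and every power of $\varphi$ is a rational chart. In particular $\Rhat\in\cP$.

\begin{lem}\label{l:horizontal}
Every line $L\in\cP$ is parallel to $\bbR$.
\end{lem}

\begin{proof}
Suppose not, and let $\theta\in V$ be a direction of $L$. By Lemma \ref{l:points}, $L$ crosses $\bbR$ at a rational point, which some element of $\PSL_2(\bbZ)$ sends to $\infty$. Lemma \ref{l:direction} gives $\theta\theta'\in\bbQ$ for some nonzero $\theta'\in V$. As $1,z,z^2$ are linearly independent over $\bbQ$, this forces $\theta\in\bbQ$, a contradiction.
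\end{proof}

\subsection{Uniqueness of the totally geodesic surface}

\begin{proof}[Proof of Theorem \ref{t:pretzel}]
We claim that if $L=\bbR-rz$ belongs to $\cP$, where $r\in\bbR$, then $r\in\bbZ$. If not, we may use $T_z$ and $t\mapsto-t$ to arrange that $0<r\leq1/2$.

The points $q_j=\varphi^j(\infty)$, for $1\leq j\leq n$, are finite because $F_j(z)\neq0$ by Lemma \ref{l:degree}. The polygonal path through them runs from $q_1=0$ to $q_n=(1-z)/2$, so it meets $L$. Let $[q_j,q_{j+1}]$ be the first edge that does. Then $q_j\notin L$ and $q_{j+1}=\varphi^j(0)$. Lemma \ref{l:position}, with $f=\varphi^j$ and $\theta=1$, gives a rational form $Q$, which is a product of two real linear forms and is not a multiple of $X^2$, such that
\begin{equation}\label{e:rational}
Q\bigl(F_j(z),F_{j+1}(z)\bigr)\in\bbQ .
\end{equation}
Since $n$ is odd, there are two cases.

\begin{description}
\item[Case $2j<n$] The polynomial $Q(F_j,F_{j+1})\in\bbQ[w]$ has degree at most $2j<n$, so it is constant by \eqref{e:rational} and Lemma \ref{l:degree}. It is a product of two nonzero real combinations of $F_j$ and $F_{j+1}$, whose degrees are $j-1$ and $j$. Neither combination can involve $F_{j+1}$. Hence $Q$ is a multiple of $X^2$, a contradiction.

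\item[Case $2j>n$] We run the recursion backwards from $F_n$. Put
\[
G_0=1,\qquad G_1=(1-w)/2,\qquad G_{i+1}=G_{i-1}-wG_i .
\]
Then $\deg G_i=i$, and \eqref{e:orbit} gives $F_{n-i}(z)=F_n(z)G_i(z)$ for $0\leq i\leq n$. It also gives $F_{n+1}(z)=F_n(z)(1+z)/2$, so taking determinants in \eqref{e:fibonacci} for the exponent $n$ yields
\[
F_n(z)^2=\frac{4}{z^2+3}.
\]
Take $i=n-j$, so that $2\leq 2i<n$. By \eqref{e:rational}, there is $\lambda\in\bbQ$ such that
\[
Q(G_i,G_{i-1})=\lambda(w^2+3)
\]
at $w=z$. Both sides have degree less than $n$, so this is an identity of polynomials. The left side is a product of two real polynomials, each of degree $i$ or $i-1$. So $\lambda\neq0$, and both factors are linear. This is impossible, as $w^2+3$ has no real root.
\end{description}

This proves the claim. By Lemma \ref{l:horizontal}, every line in $\cP$ is therefore the image of $\Rhat$ under a power of $x_1=T_z$. By Lemma \ref{l:standard}(1), $M$ contains exactly one totally geodesic surface. The Seifert surface of \cite[Example 3.1]{AS05} is totally geodesic, so it is that surface.
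\end{proof}

\section{Further questions}\label{s:questions}

We used the primality of $n$ only to know that $\bbQ(z)\cap\bbR=\bbQ$. A positive answer to the following question would therefore extend Theorem \ref{t:pretzel} to every odd $n\geq3$, with the same proof.

\begin{quest}
For odd composite $n$, is $\bbQ$ the only real subfield of the trace field of $P(n,n,n)$?
\end{quest}

\end{document}
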